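\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\tg}{\widetilde g}
\newcommand{\hg}{\widehat g}
\newcommand{\Bg}{\bar g}
\newcommand{\Bga}{\bar\gamma}
\newcommand{\BE}{\bar E}
\newcommand{\oM}{\overline M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbf D}
\newcommand{\poly}{_{\mathrm{polyhom}}}
\DeclareMathOperator{\Ric}{Ric}
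\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Einstein metrics with prescribed conformal infinity]{A short
construction of Lorentzian Einstein metrics with prescribed conformal
infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Enciso and Kamran on the local
well-posedness of the $(n+1)$-dimensional Einstein equations with
asymptotically anti-de Sitter initial data and a prescribed metric at
conformal infinity. We use a gauge in which the singular part of the
equations is diagonal, with integer exponents. The metric, the gauge
condition and the diffeomorphism relating two solutions then obey wave
systems of one and the same form, which is handled by an energy
inequality in the ordinary Sobolev spaces of a cylinder.
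\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the initial-boundary value problem for
the Einstein equations
\begin{equation}\label{Einstein}
\Ric(g)=-ng
\end{equation}
on $(-T,T)\times M$, where $M$ is the interior of a compact
$n$-manifold $\oM$ with boundary defining function~$x$. We take
$n\geq3$, which is the range covered by the analysis in~\cite{EK}. The
data are an asymptotically hyperbolic metric $\tg$ and a symmetric
tensor $K$ on~$M$, and a Lorentzian metric $\hg$ on
$(-T_0,T_0)\times\pd M$. A metric $g$ \emph{attains the data} if
$\tg$ and $K$ are the fundamental forms of $\{t=0\}$, and $\Bg:=x^2g$
extends to a Lorentzian metric on $(-T,T)\times\oM$ that induces $\hg$
on the boundary. Our purpose is to give a short proof of the following
result.

\begin{theorem}[Enciso--Kamran \cite{EK}]\label{T.main}
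There is an integer $r_n$, depending only on~$n$, with the following
property. Let $q\geq1$ and $p\geq2q+r_n$. Let the data
\[
x^2\tg\in C^{n-1}\cap C^p\poly\,,\qquad
x^2K\in C^{n-1}\cap C^{p-1}\poly\,,\qquad \hg\in C^p
\]
satisfy the constraint equations and be compatible to order~$p$. Then,
for some $T>0$ depending only on the norms of the data,
Equation~\eqref{Einstein} has a solution $g$ on $(-T,T)\times M$ that
attains the data and satisfies
\[
x^2g\in C^{n-1}\cap C^q\poly\big((-T,T)\times\oM\big)\,.
\]
It is unique up to a diffeomorphism. If the hypotheses hold with
$p=\infty$, then $x^2g\in C^\infty\poly((-T,T)\times\oM)$.
\end{theorem}

The spaces, norms and compatibility conditions are defined in
Section~\ref{S.spaces}. Uniqueness has its usual local meaning: any
other solution, in any gauge, is isometric to $g$ near
$\{0\}\times\oM$ by a map that fixes the initial slice and the boundary
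pointwise. As in~\cite{EK}, where uniqueness is considered for the
gauge-fixed equation in the spaces of the existence proof, the other
solution must have a certain number of derivatives. Here that number
depends only on~$n$ (Theorem~\ref{T.unique}).

In four space-time dimensions and for data smooth up to the boundary,
the problem was solved by Friedrich~\cite{Fr95} by means of his
conformal field equations; see \cite{CV,So} for later work along those
lines. To our knowledge, \cite{EK} contains the only previous proof
that covers all dimensions and allows logarithmic terms. It uses the
gauge of the Riemannian theory of Graham and Lee~\cite{GL}. The tensors
are split into four subspaces that depend on the unknown metric, and an
iteration is run in two scales of twisted and weighted Sobolev spaces,
for which embedding, comparison and product theorems are developed.

From \cite{EK} we keep the plan of writing the metric as an
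approximate solution plus a decaying correction. We change the gauge,
and this removes the need for the metric-dependent splitting, the
twisted spaces and Hardy inequalities. No iteration or linear
boundary value problem is needed either. Apart from Sobolev's
inequality and the extension theorems of Whitney and Borel, the proof
quotes only the classical theory of the Cauchy problem without
boundary.

Several of the ingredients have a history. Gauge source functions are
due to Friedrich~\cite{Fr85}, and adding multiples of the gauge
condition to the equations is known as constraint
damping~\cite{BFHR}. Ringstr\"om~\cite{Ri08} and Hintz and
Vasy~\cite{HV} used such modifications to control the asymptotic form
of the equations when the cosmological constant is positive, and our
gauge is in that spirit. That the gauge must be tuned at an anti-de
Sitter boundary was observed numerically in~\cite{BPG}. Energy
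estimates for scalar waves on these backgrounds, and commutation with
vector fields tangent to the boundary, are found in \cite{Ho,Va,Wa}.
The boundary expansion is that of Fefferman and Graham~\cite{FG}, and
we obtain expansions by integrating ODEs in~$x$, as in
\cite{AC,CDLS,Sh}. For the role of the compatibility conditions in the
AdS/CFT correspondence, see~\cite{HW}.

\section{Strategy of the proof}

Let $y$ denote coordinates along the boundary, time included, and let
$D:=x\pd_x$. The main difficulty is that the wave operator of $g$ on
tensors couples normal and tangential components through terms
$x\pd_y$. These scale like the principal part, so an energy estimate
cannot treat them as errors. In our gauge they cancel, except for one,
which becomes an error term once the $xx$ component of the unknown is
divided by~$x$. What is left is a diagonal system whose exponents at
$x=0$ are $(0,n)$ or $(1,n-1)$. We call it a \emph{model system}.

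The second difficulty is that signals reach the boundary in finite
time. In the variable $\log x$ the manifold $M$ has a cylindrical end,
along which the speed of light is of order $1/x$. We lower it to
$1/(x+\ep)$. Solutions then have compact support, the classical theory
applies, and the estimates are uniform in~$\ep$.

After fixing notation in Section~\ref{S.spaces}, we proceed as follows.
\smallskip

\noindent\emph{Step 1: The gauge.} In Section~\ref{S.modified} we
replace \eqref{Einstein} by a model system.
\smallskip

\noindent\emph{Step 2: The approximate solution.} In
Section~\ref{S.peeling} we construct a metric that attains the data and
is Einstein to high order at $t=0$ and at $x=0$. The correction will
therefore have zero Cauchy data.
\smallskip

\noindent\emph{Step 3: Model systems.} These are solved in
Section~\ref{S.model}, which contains all the hyperbolic analysis.
\smallskip

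\noindent\emph{Step 4: Back to the Einstein equations.} We propagate
the gauge condition in Section~\ref{S.gauge}, expand the solution in
Section~\ref{S.poly} and prove uniqueness in Section~\ref{S.unique}.
\smallskip

Appendix~\ref{A.comp} compares our wording of the compatibility
conditions with that of~\cite{EK}. Appendix~\ref{A.ode} contains an
elementary ODE lemma that is used throughout.

\section{Function spaces and compatible data}\label{S.spaces}

We work on a slab $(-T,T)\times\oM$, and $T\leq1$ will be decreased
finitely many times. Fix a collar $\{x\leq x_0\}$ with coordinates
$(x,\te^A)$, and set $y^a=(t,\te^A)$. Indices $i,j$ are spatial and
Greek indices are arbitrary. The letter $\chi$ denotes a cutoff
function of $x$, supported in the collar and equal to~$1$ near $x=0$.
We arrange that $\pd_x$ is the unit normal of $\pd M$ for $x^2\tg$.
This takes a change of coordinates $\te\mapsto\te+xb(\te)+\cdots$, which
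costs a bounded number of derivatives. We put
\[
\eta:=dx^2+\hg\,,\qquad z:=\log x\,,\qquad D:=x\pd_x=\pd_z\,.
\]
Let $e_M$ be a smooth Riemannian metric on $M$ that is a product
$dz^2+e_{\pd M}$ in the collar, and let $\nabla$ be the connection of
$e:=dt^2+e_M$.

The \emph{conormal derivatives} are $D$ and $\pd_y$ in the collar, and
all derivatives elsewhere. A function is in $\cA_m$ if its conormal
derivatives of order at most $m$ are bounded and continuous for $x>0$.
It is in $C^k_m$ if they are of class $C^k$ up to $x=0$. Tensors are
measured by their components in the coordinates $(x,y)$ unless we say
otherwise.

In \cite{EK}, elements of $C^{n-1}\cap C^p\poly$ are described as $C^p$
functions of $(x,y,\log x)$ and are measured in the norm of
$C^{n-1}_{p-n+1}$. This can be read in two ways, and we prove the
theorem for both. In the \emph{wide} sense, $C^{n-1}\cap C^p\poly$ is
the space $C^{n-1}_{p-n+1}$. In the \emph{strict} sense, $C^p\poly$
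consists of the finite sums $\sum_la_l\log^lx$ with $a_l$ of class
$C^p$ up to the boundary. In both cases $C^\infty\poly$ is the
intersection over all~$p$.

Since the constraints hold, the classical local theory
\cite[Chapter~14]{Ri} provides Taylor expansions
\begin{equation}\label{series}
\Bg\sim\sum_k\frac{t^k}{k!}\,\Bg_k\,,\qquad \Bg_0=-dt^2+x^2\tg\,,
\end{equation}
that solve \eqref{Einstein} formally at $t=0$ with initial data
$(\tg,K)$. They depend on a choice of gauge, and any choice is allowed
below.

\begin{definition}\label{D.comp}
The data are \emph{compatible to order $p$} if, for some such expansion,
\begin{equation}\label{comp}
\Bg_k\in C^{n-1}\cap C^{p-k}\poly(\oM)\,,\qquad
\Bg_k|_{x=0}=\pd_t^k\eta|_{t=0}\qquad(0\leq k\leq p-n)\,.
\end{equation}
For $p=\infty$ in the strict sense, it is understood that the powers of
$\log x$ accompanying each $x^j$ in $\Bg_k$ are bounded independently
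of~$k$.
\end{definition}

The conditions of \cite{EK} imply these, up to a shift of $p$ that is
absorbed in $r_n$ (Appendix~\ref{A.comp}). The time $T$ will depend
only on a bound $\Lambda$ for
\[
T_0^{-1}\,,\qquad\|\Bg_0^{-1}\|_{L^\infty}\,,\qquad\|\hg\|_{C^{k_n}}\,,
\qquad\|\Bg_k\|_{C^{n-1}_{k_n}}\quad(k\leq k_n)\,,
\]
where $k_n$ depends only on~$n$. Thus the norms of the data include
those of the initial time derivatives, as they do in
\cite[Section~9]{EK}.

Finally, we fix a convention for counting derivatives. Let
$r:=\lfloor(p-n)/2\rfloor$ in the wide case and $r:=p-n$ in the strict
case. We write
\[
\cA:=\cA_{r-c}\,,\qquad\cC:=C^{n-1}_{r-c}\,,
\]
where $c$ \emph{depends only on $n$ and may increase from line to
line}. The integer $r_n$ is chosen at the end, large compared with
$k_n$ and the last value of~$c$. A tensor is \emph{flat} if its time
derivatives of order at most $r-c$ vanish at $t=0$.

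\section{The modified Einstein equation}\label{S.modified}

Let $E(g):=\Ric(g)+ng$, and let $N$ be the gradient of $x$ for $\Bg$.
In terms of $\Bg$, this tensor and the contracted Bianchi identity read
\begin{gather}
E=\Ric(\Bg)+\frac{n-1}x\,\bar\nabla^2x
+\Big(\frac{\square_{\Bg}x}x+n\,\frac{1-\Bg^{xx}}{x^2}\Big)\Bg\,,
\label{E}\\
\Div_{\Bg}E-\tfrac12\,d\tr_{\Bg}E=\frac{n-1}x\,E(N,\cdot)\,.
\label{Bianchi}
\end{gather}
Let $\tau(g)^\mu:=g^{\la\si}(\Gamma(e)-\Gamma(g))^\mu_{\la\si}$ be the
tension field of the identity map from $g$ to the cylindrical
metric~$e$. In the coordinates $(x,y)$,
\begin{equation}\label{tau}
-x^{-2}\tau(g)^\mu=\Bg^{\la\si}\Gamma(\Bg)^\mu_{\la\si}
-\Bg^{ab}\Gamma(e)^\mu_{ab}+\frac{n-1}x\,\Bg^{x\mu}
+\frac{\Bg^{xx}}x\,\delta^\mu_x\,.
\end{equation}
Given a reference metric $\ga=x^{-2}\Bga$, we define
\begin{equation}\label{Q}
Z:=x^{-2}\big(\tau(\ga)-\tau(g)\big)\,,\qquad
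Q(g):=E(g)-\tfrac12\cL_Z\Bg+\frac{Z^x}x\,\Bg\,.
\end{equation}
Then $Q(\ga)=E(\ga)$. As in any wave gauge, the principal part of
$Q(g)$ is $-\frac12\Bg^{\la\si}\pd_\la\pd_\si\Bg$.

To describe the equation $Q(g)=0$, write $\bD u:=(u,Du,x\pd_yu)$. A
\emph{regular function} of a variable $w$ is a function of the
space-time point and of $w$, defined for $w$ in a fixed ball about~$0$,
whose derivatives in $w$ and in the conormal directions are bounded and
continuous up to order $r-c$.

\begin{definition}
A \emph{model system} is a system of the form
\begin{equation}\label{model}
g^{\mu\nu}\nabla_\mu\nabla_\nu u-nDu+(n-1)\Pi u
=f+xB_1(\bD u)+x^{-1}B_2(\bD u,\bD u)\,,
\end{equation}
where:
\begin{enumerate}
\item $u$ is a section of a vector bundle with a Euclidean metric and
a compatible connection, both independent of $t$ and, in the collar,
of~$x$; and $\Pi$ is a parallel orthogonal projection in the collar;
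\item $B_1$ is linear, $B_2$ is bilinear, and their coefficients are
regular functions of~$\bD u$;
\item $(\Bg-\eta)/x$ is a regular function of $u$, and $-\Bg^{tt}$ and
$(\Bg^{ij})$ are uniformly positive.
\end{enumerate}
Away from the boundary $D$, $\Pi$ and $\eta$ are cut off and $\bD u$
stands for $(u,\nabla u)$, so \eqref{model} is there an arbitrary
quasilinear wave system.
\end{definition}

The positivity in (3) will always hold on a thin slab, because the
metrics we use are close to $\Bg_0$ there.

\begin{proposition}\label{P.model}
Let $\Bga\in\eta+x^2\cA$ be close to $\Bg_0$. Write $\Bg=\Bga+h$, and
define $u$ by
\begin{equation}\label{u}
h_{ab}=u_{ab}\,,\qquad h_{xa}=u_{xa}\,,\qquad h_{xx}=x\,u_{xx}
\end{equation}
near the boundary, the factor $x$ being interpolated to $1$ within the
collar. Then $Q(g)=0$ is a model system for~$u$. Here $\Pi$ is the
projection on the components $(u_{xa},u_{xx})$, and $f$ is obtained from
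$2x^2E(\ga)$ as $u$ is from~$h$.
\end{proposition}

\begin{proof}
First let $\Bga=\eta$, and denote linearizations at $h=0$ by a prime.
Covariant derivatives for $\eta$ are denoted by a semicolon, and indices
are moved with~$\eta$. The form $x_\mu:=\pd_\mu x$ is parallel. With
$\beta:=\Div_\eta h-\frac12d\tr_\eta h$, Equations \eqref{E}
and~\eqref{tau} give
\begin{align}
E'_{\mu\nu}&=-\tfrac12\square_Lh_{\mu\nu}+\beta_{(\mu;\nu)}
+\frac{n-1}x\Big(\tfrac12\pd_xh_{\mu\nu}-h_{x(\mu;\nu)}\Big)
-\Big(\frac{\beta_x}x-\frac{nh_{xx}}{x^2}\Big)\eta_{\mu\nu}\,,
\label{linE}\\
Z'_\mu&=\beta_\mu-\frac{n-1}x\,h_{x\mu}-\frac{h_{xx}}x\,x_\mu
-\Theta_\mu\,.\label{linZ}
\end{align}
Here $\square_L$ is the Lichnerowicz wave operator of $\eta$, and
$\Theta^\mu:=h^{ab}(\Gamma(\eta)-\Gamma(e))^\mu_{ab}$ satisfies
$\Theta_x=0$. The last term of \eqref{linE} equals $-Z'_x\eta/x$, so it
cancels in $Q'$. So do the terms $\beta_{(\mu;\nu)}$ and
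$h_{x(\mu;\nu)}$, and we are left with
\begin{multline}\label{linQ}
-2x^2Q'_{\mu\nu}=x^2\square_Lh_{\mu\nu}-(n-1)Dh_{\mu\nu}
+2(n-1)x_{(\mu}h_{\nu)x}\\
-2x^2x_{(\mu}\pd_{\nu)}u_{xx}-2x^2\Theta_{(\mu;\nu)}\,.
\end{multline}
Put $S:=x^2\eta^{\la\si}\pd_\la\pd_\si-(n-1)D$. Up to terms
$xB_1(\bD u)$, the $ab$ and $xa$ components of \eqref{linQ} are
$Su_{ab}$ and $(S+n-1)u_{xa}$. Since $\pd_x$ is parallel, $\square_L$
acts on $h_{xx}$ as the scalar wave operator, and the $xx$ component is
exactly
\[
x\,\big(x^2\square_\eta-(n-1)D+n-1\big)u_{xx}\,.
\]
After division by $x$, this is $(S+n-1)u_{xx}+xB_1(\bD u)$.

In general, \eqref{E} and \eqref{tau} show that
\[
-2x^2Q(g)=x^2\Bg^{\la\si}\pd_\la\pd_\si h
+\Phi(x,y,\Bga,x\pd\Bga,x^2\pd^2\Bga,\bD h)
\]
with $\Phi$ smooth. Expand $\Phi$ in $\bD h$. The constant term is
$-2x^2E(\ga)$. The linear term differs from the one for $\Bga=\eta$ by
coefficients in $x^2\cA$, and the remainder is quadratic. Both errors
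have the form allowed in \eqref{model} even after division by~$x$.
Finally, since $x^2\pd_x^2=D^2-D$, the expression
$x^2\Bg^{\la\si}\pd_\la\pd_\si u-(n-1)Du$ equals
$g^{\mu\nu}\nabla_\mu\nabla_\nu u-nDu$ up to allowed terms. (On the
tensor indices of $u$ we use the connection of $dx^2+dt^2+e_{\pd M}$.)
\end{proof}

\section{Peeling off the boundary terms}\label{S.peeling}

We begin with three formulas, valid for $\Bga\in\eta+x\cA$ and
$s\geq1$. The sign $\equiv$ denotes equality modulo $x^{s+1}\cA$. We
write $\BE(\Bga):=x^2E(\ga)$, which is a smooth function of
$(\Bga,x\pd\Bga,x^2\pd^2\Bga)$. Note that $\BE(\eta)=x^2\Ric(\hg)$.

First, if $h\in x^s\cA$ and $h_{x\mu}\equiv0$, then \eqref{linE} gives
\begin{equation}\label{FG}
\begin{gathered}
\BE(\Bga+h)_{ab}-\BE(\Bga)_{ab}\equiv-\tfrac12(\cI h)_{ab}\,,\\
(\cI h)_{ab}:=D(D-n)h_{ab}-D(\hg^{cd}h_{cd})\,\hg_{ab}\,.
\end{gathered}
\end{equation}
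The operator $\cI$ is $D(D-n)$ on the trace-free part and $D(D-2n)$ on
the trace. Second, if $\BE=\BE(\Bga)\in x^s\cA$, then \eqref{Bianchi}
gives
\begin{equation}\label{B2}
(D-n-1)\BE_{xa}\equiv0\,,\qquad
(D-2n)\BE_{xx}\equiv(D-2)\,\hg^{ab}\BE_{ab}\,.
\end{equation}
Third, for a vector field $\zeta$ let $\exp\zeta$ be the map given by
the exponential of~$e$. In the collar it sends $(x,y)$ to
$(x\exp(\zeta^x/x),\exp_y(\zeta^a\pd_a))$. If $\zeta\in x^{s+1}\cA$,
then
\begin{equation}\label{pull}
x^2(\exp\zeta)^*\ga\equiv\Bga+2D\Big(\frac{\zeta^x}x\Big)dx^2
+2\,\hg_{ab}\,\pd_x\zeta^b\,dx\,dy^a-2\,\frac{\zeta^x}x\,\hg\,.
\end{equation}

\begin{lemma}\label{L.ext}
There is a metric $\Bga\in\cC$ such that $\Bga=\eta$ at $x=0$,
$\Bga=\Bg_0$ at $t=0$, $\ga$ attains the data and $E(\ga)$ is flat. Its
norm in $C^{n-1}_{k_n-n}$ is bounded in terms of $\Lambda$. In the
strict case, $\Bga\in C^{r-c}\poly$.
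\end{lemma}

\begin{proof}
We first find a tensor $\Bga$ with $\pd_t^k\Bga|_{t=0}=\Bg_k$ for
$k\leq r$. In the wide case, take the Taylor polynomial of degree~$r$.
In the strict case, \eqref{comp} implies that
$\Bg_k=a_{k0}+x^n\sum_{l\geq1}a_{kl}\log^lx$ with $a_{kl}\in C^{r-k}$.
For each $l$ we apply Whitney's theorem in the following form
\cite[Section~1.3]{Hor}: functions $a_k\in C^{r-k}$, $0\leq k\leq r$,
are the time derivatives at $t=0$ of a $C^r$ function. If $p=\infty$,
the $\Bg_k$ lie in one Fr\'echet space, and we take Borel's sum
$\sum\chi(\la_k|t|)\,t^k\Bg_k/k!$ with $\la_k$ growing fast.

Next, write $\Bga$ as its Taylor polynomial of degree $k_n$ in $t$ plus
a remainder, and multiply the remainder by $\chi(\la|t|)$. For large
$\la$ this gives the bound on the norm. Finally, add
$\chi\cdot(\eta-\Bga|_{x=0})$, which is flat by~\eqref{comp}.
\end{proof}

Let $\kappa:=\pd_x\Bga|_{x=0}$, and set
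\[
\Psi:=\exp\big(-\tfrac12\chi\,x^2
(\kappa_{xx}\pd_x+\hg^{ab}\kappa_{xa}\pd_b)\big)\,.
\]
This map is of class $C^{r-c}$ up to the boundary, where it agrees with
the identity to first order. It preserves $\{t=0\}$, because
$\kappa_{xt}=\hg^{tA}=0$ there. If $\chi$ has small support, $\Psi$ is
$C^1$-close to the identity, so it is a diffeomorphism between
neighborhoods of $\{0\}\times\oM$. It preserves our function spaces and
the boundary metric. \emph{We replace $\ga$ and the data by their
pullbacks under~$\Psi$.} By \eqref{pull} with $s=1$, we now have
\begin{equation}\label{normal}
(\Bga-\eta)_{x\mu}\in x^2\cA\,.
\end{equation}

\begin{theorem}\label{T.peeling}
After adding to $\Bga$ a flat tensor in $\cC\cap x\cA$, we have
\[
\Bga\in\eta+x^2\cA\,,\qquad\BE(\Bga)\in x^{n+3/4}\cA\,,
\]
and $\BE(\Bga)$ is still flat.
\end{theorem}

\begin{proof}
Initially $\BE\in\cC\cap x\cA$. Suppose that $\BE\in\cC\cap x^s\cA$ is
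flat, with $1\leq s<n$. By Lemma~\ref{L.ode}(a),(c), the equation
$(\cI h)_{ab}=2\BE_{ab}$ has a flat solution $h\in\cC\cap x^s\cA$ with
$h_{x\mu}=0$. Add $\chi h$ to $\Bga$. Then $\BE$ remains flat and in
$\cC\cap x^s\cA$, and $\BE_{ab}\in x^{s+1}\cA$ by~\eqref{FG}. Since
$s+1<n+1$, Equation~\eqref{B2} and Lemma~\ref{L.ode}(b) put the other
components in $x^{s+1}\cA$ too. Doing this for
$s=1,2,\dots,n-1,n-\frac14$ gives $\BE\in x^{n+3/4}\cA$.

Property \eqref{normal} has not been affected, so \eqref{FG} with $s=1$
applies to $\eta$ and $h=\Bga-\eta$. It gives $\cI h\in x^2\cA$. As
$n>2$, Lemma~\ref{L.ode}(b) yields $h\in x^2\cA$.
\end{proof}

\section{Estimates for model systems}\label{S.model}

We use the following classical fact; see \cite[Chapter~9]{Ri} or
\cite[Chapter~16]{Ta}. A smooth quasilinear wave system with scalar
principal part has a unique smooth local solution for smooth Cauchy
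data, and disturbances travel no faster than light. A solution supported
in a fixed compact set can be continued as long as its $C^2$ norm stays
bounded and its $1$-jet stays in a compact subset of the region where
the system is defined and hyperbolic.

\begin{theorem}\label{T.model}
Consider a model system in which $f\in x^{n-1/4}\cA$ is flat.
\begin{enumerate}
\item[(a)] Every solution $u\in x^{7/4}\cA$ satisfies
$u-x^{n-1}\Pi b(y)\in x^{n-1/4}\cA$ in the collar, for some
$b\in C^{r-c}$.
\item[(b)] If $f=0$, every flat solution $u\in x^{7/4}\cA$ vanishes.
\item[(c)] There is a flat solution $u\in x^2\cA$ on a slab. The width
of the slab depends only on the bounds in the hypotheses, and involves
a number of derivatives that depends only on~$n$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Decay.} Let $u\in x^s\cA$ with $s\geq\frac74$. Then
$2s-1\geq s+\frac34$, so the equation gives
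\[
\big(D^2-nD+(n-1)\Pi\big)u\in x^{s'}\cA\qquad\text{for }
s'\leq\min\{s+\tfrac34,\,n-\tfrac14\}\,.
\]
The operator is $D(D-n)$ on the kernel of $\Pi$ and $(D-1)(D-n+1)$ on
its range. If $s'\neq n-1$, Lemma~\ref{L.ode}(b) gives
$u\in x^{n-1}\Pi b+x^{s'}\cA$. We can thus raise $s$ to $n-1$ in
finitely many steps, and one more step proves~(a).
\smallskip

\noindent\emph{Passing to the cylinder.} Put $u=x^{n/2}v$ and
$\al:=\frac n2-\chi\Pi$. Near the boundary
$\al^2=\frac{n^2}4-(n-1)\Pi$, and the system becomes
\begin{equation}\label{eqv}
g^{\mu\nu}\nabla_\mu\nabla_\nu v-\al^2v
=xf_0+x^{3/2}F(x^{-1/2}\bD v)\,,
\end{equation}
with $f_0:=x^{-n/2-1}f$ and $F(0)=0$. The term $B_2$ contributes
$x^{n/2}$ times a quadratic expression in $x^{-1/2}\bD v$. Since
$n\geq3$, it follows that $F$ is regular, that $f_0\in x^{1/4}\cA$ and
that $\al\geq\frac12$. By time reversal it suffices to consider
$t\geq0$.

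For $0\leq\ep\leq1$ let
\[
\rho:=x+\ep\chi\,,\qquad\bD_\ep v:=(v,Dv,\rho\,\pd_yv)\,,\qquad
L_\ep:=G^{\mu\nu}\nabla_\mu\nabla_\nu-\al^2\,,
\]
where, in the coordinates $(z,y)$,
\[
G^{zz}:=\Bg^{xx}\,,\qquad G^{za}:=\rho\,\Bg^{xa}\,,\qquad
G^{ab}:=\rho^2\Bg^{ab}\,.
\]
Thus $G=g^{-1}$ outside the collar, and everywhere if $\ep=0$. We have
$x\leq\rho$, and all conormal derivatives of $\rho$ are $O(\rho)$. All
constants below are independent of~$\ep$.

Let $\|\cdot\|_k$ and $|\cdot|_k$ be the sums of the $L^2(M,e_M)$
norms, respectively the sup norms, at time $t$ of the conormal
derivatives of order at most $k$, time derivatives included. Sobolev's
inequality on unit pieces of the cylinder gives
$|\vp|_{k-n}\leq C\|\vp\|_k$.
\smallskip

\noindent\emph{The energy inequality.} The energy
\[
H:=\frac12\int_M\big(-G^{tt}|\pd_t\vp|^2
+G^{ij}\nabla_i\vp\cdot\nabla_j\vp+|\al\vp|^2\big)
\]
is comparable to $\|\bD_\ep\vp\|_0^2$. If $\vp$ has compact support, or
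lies in $x^{1/2}\cA_2$, integration by parts gives
\begin{multline*}
\frac{dH}{dt}=-\int_M\Big(L_\ep\vp\cdot\pd_t\vp
+\big(\tfrac12\pd_tG^{tt}+\nabla_iG^{it}\big)|\pd_t\vp|^2\\
+\nabla_iG^{ij}\,\nabla_j\vp\cdot\pd_t\vp
-\tfrac12\pd_tG^{ij}\,\nabla_i\vp\cdot\nabla_j\vp\Big)\,.
\end{multline*}
Since $\Bg-\eta=O(x)$ with its conormal derivatives, the derivatives of
$G^{zz}$ are $O(\rho)$ and those of $G^{za}$ and $G^{ab}$ are
$O(\rho^2)$. Hence $dH/dt\leq CH+CH^{1/2}\|\rho^{-1}L_\ep\vp\|_0$. If
$\vp$ has zero Cauchy data, Gr\"onwall's lemma gives
\begin{equation}\label{energy}
\|\bD_\ep\vp(t)\|_0\leq C\int_0^t\|\rho^{-1}L_\ep\vp\|_0\,dt'\,.
\end{equation}
In the situation of (b), part (a) gives $v\in x^{1/2}\cA$. Then
$|L_0v|\leq Cx|\bD v|$ by \eqref{eqv}, and \eqref{energy} forces $v=0$.
This proves~(b).
\smallskip

\noindent\emph{The regularized problem.} For $\ep>0$, let
$f_\ep:=(1-\chi(x/\ep))f_0$ for $t\geq0$ and $f_\ep:=0$ for $t\leq0$.
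Since $f_0\in x^{1/4}\cA$ is flat, $\|f_\ep\|_k\leq C_kt$ for
$k\leq r-c$. We solve
\begin{equation}\label{reg}
L_\ep v=\rho f_\ep+\rho^{3/2}F(w)\,,\qquad w:=\rho^{-1/2}\bD_\ep v\,,
\qquad v=0\ \text{ for }t\leq0\,.
\end{equation}
We may assume that $\hg$, $f_\ep$ and the regular functions involved
are smooth. Indeed, we can mollify them in the coordinates of the
cylinder, at a scale tending to $0$ with $\ep$, keeping their bounds and
the conditions $F(0)=0$ and $f_\ep|_{t\leq0}=0$. The source has compact
support and the speed of propagation is at most $C/\ep$. So the
classical theory gives a smooth local solution, supported in a compact
set that depends only on~$\ep$.

Let $N_k:=\|\bD_\ep v\|_k$. We claim that, for $n+1\leq k\leq r-c$,
\begin{align}
N_k(t)&\leq C_k\int_0^t\big(N_k+\|f_\ep\|_k\big)\,dt'\,,\label{high}\\
|w|_{k-n-1}&\leq C_k\big(N_k+\|f_\ep\|_k\big)\,,\label{low}
\end{align}
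where $C_k$ depends on the solution only through
$\sup_{[0,t]}|w|_{\lfloor(k+1)/2\rfloor}$.

To see this, write
\[
L_\ep=D^2-\al^2+\rho R\,.
\]
Here $Rv$ is a linear combination of $\bD_\ep v$ and its first conormal
derivatives, with coefficients that are regular functions of $v$,
uniformly in~$\ep$. Let $V$ be a product of at most $k$ conormal
derivatives. We take them covariantly, along a finite spanning family of
vector fields which near the boundary are $D$, $\pd_t$ or fields on
$\pd M$. Near the boundary $V$ commutes with $D^2-\al^2$, and the
principal part of $L_\ep$ is scalar. By the chain rule and $F(0)=0$,
both
\[
\rho^{-1}[L_\ep,V]v\qquad\text{and}\qquad
\rho^{-1}V\big(\rho^{3/2}F(w)\big)
\]
are therefore bounded by sums of terms
$C\rho^{1/2}|V_1w|\cdots|V_lw|$ with $l\geq1$, where each $V_j$ has
order at most $k$ and the orders add up to at most $k+1$. All factors
but one have order at most $(k+1)/2$, and we bound them in the sup norm.
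The remaining one satisfies $\|\rho^{1/2}V_jw\|_0\leq CN_k$. Now
\eqref{energy} with $\vp=Vv$ gives~\eqref{high}.

The same count shows that the right-hand side of
\[
\rho^{-1}(D^2-\al^2)v=f_\ep+\rho^{1/2}F(w)-Rv
\]
has $\|\cdot\|_{k-1}$ norm at most $J:=C_k(N_k+\|f_\ep\|_k)$. Let $V$
have order at most $k-n-1$, and let $\vp$ be $Vv$ cut off to the region
near the boundary where $\al$ is constant. By Sobolev's inequality,
$|(D^2-\al^2)\vp|\leq C\rho J$. The fundamental solution of
$D^2-\al^2$ is $-(2\al)^{-1}\exp(-\al|z|)$, and $\al\geq\frac12$, so
\[
|\vp|+|D\vp|\leq CJ\int_{-\infty}^{\log x_0}
\mathrm e^{-|z-z'|/2}(\mathrm e^{z'}+\ep)\,dz'
\leq CJ(x^{1/2}+\ep)\leq CJ\rho^{1/2}\,.
\]
For the remaining components $\rho^{1/2}\pd_yv$ of $w$, and away from
the boundary, Sobolev's inequality suffices. This proves~\eqref{low}.
\smallskip

\noindent\emph{Passing to the limit.} Fix $\delta>0$ so small that the
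coefficients are defined for $|w|\leq2\delta$, and take $k=2n+4$. As
long as $|w|_{n+2}\leq\delta$, the estimates \eqref{high}
and~\eqref{low} give $N_k+|w|_{n+3}\leq Ct$. By continuity and the
continuation criterion, the solution exists and obeys these bounds up to
a time $T$ of size $\delta/2C$, which is independent of~$\ep$.

For $k>2n+4$ we have $\lfloor(k+1)/2\rfloor\leq(k-1)-n-1$, so the
estimates of order $k-1$ control $C_k$. By induction, $N_k$ and
$|w|_{k-n-1}$ are bounded uniformly in $\ep$ on the \emph{same} interval,
for all $k\leq r-c$. By the Arzel\`a--Ascoli theorem, a subsequence
converges locally as $\ep\to0$ to a flat solution $v\in x^{1/2}\cA$
of~\eqref{eqv}. We glue it to the solution for $t\leq0$. Then
$u\in x^{(n+1)/2}\cA\subset x^2\cA$, which proves~(c).
\end{proof}

\section{The gauge condition revisited}\label{S.gauge}

Let $\ga$ be the metric of Theorem~\ref{T.peeling}. By
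Proposition~\ref{P.model}, $Q(g)=0$ is a model system with a flat source
$f\in x^{n-1/4}\cA$. Theorem~\ref{T.model}(c),(a) and \eqref{u} give a
solution $\Bg=\Bga+h$ such that $h$ is flat and
\begin{equation}\label{h}
h-2x^{n-1}b_a(y)\,dx\,dy^a\in x^{n-1/4}\cA\,.
\end{equation}
Hence $\Bg\in\cC$, $\Bg\in\eta+x^2\cA$, and $g$ attains the data. Every
restriction on $T$ has involved a number of derivatives that depends
only on~$n$. If $k_n$ is large enough, $T$ thus depends only on
$\Lambda$, also when $p=\infty$.

\begin{theorem}\label{T.gauge}
The metric $g$ solves the Einstein equations~\eqref{Einstein}.
\end{theorem}

\begin{proof}
By \eqref{Q}, $E(g)=\frac12\cL_Z\Bg-x^{-1}Z^x\Bg$. Insert this
in~\eqref{Bianchi}. Twice the left-hand side is
\[
\big(\square_{\Bg}Z+\Ric(\Bg)Z\big)^\flat+(n-1)\,d(Z^x/x)\,,
\]
and $2E(N,\cdot)=[N,Z]^\flat+dZ^x-2x^{-1}Z^xdx$. The terms $dZ^x$
cancel, and we obtain
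\[
x^2\square_{\Bg}Z-(n-1)\,x\,[N,Z]+(n-1)Z^xN+x^2\Ric(\Bg)Z=0\,.
\]
Since $\Bg\in\eta+x^2\cA$ and $N\in\pd_x+x^2\cA$, this is a linear model
system for $Z$, with $f=0$ and $\Pi Z=Z^x\pd_x$.

The field $Z$ is flat because $h$ is. Modulo $x^n\cA$, $xZ$ equals its
linearization, given by~\eqref{linZ}. In it, the explicit term of
\eqref{h} contributes $(D-n+1)(x^{n-1}b_a)=0$ and terms in $x^n\cA$.
Hence $Z\in x^{n-5/4}\cA\subset x^{7/4}\cA$. By
Theorem~\ref{T.model}(b), $Z=0$, and so $E(g)=0$.
\end{proof}

In the wide case $r=\lfloor(p-n)/2\rfloor$, so $r-c\geq q$ if $r_n$ is
large. Undoing the map $\Psi$, we obtain the existence statements of
Theorem~\ref{T.main} in the wide sense.

\section{Polyhomogeneous expansions}\label{S.poly}

We now show that strictly polyhomogeneous data give a strictly
polyhomogeneous solution. For $s\in\{\frac12,\frac32,\dots\}$, let
$\cP^s_m$ be the space of finite sums
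\[
b_0(y)+\sum_{1\leq j<s}\sum_lb_{jl}(y)\,x^j\log^lx+\vp\,,\qquad
b_0,b_{jl}\in C^m\,,\quad\vp\in x^s\cA_m\,.
\]
Let $\cP$ be the intersection of these spaces over $s+m\leq r-c$. By
Taylor's formula, $\cP^s_m$ is closed under composition with smooth
functions, and bounded elements of $C^{r-c}\poly$ belong to~$\cP$.
Conversely, $\cP^{q+1/2}_q\subset C^q\poly$. The class $\cP$ is preserved
by conormal derivatives, and by division by $x$ when the quotient is
bounded. Integrating $x^j\log^lx$ explicitly and applying
Lemma~\ref{L.ode} to the remainder, we also get, for integer~$\la$,
\begin{equation}\label{odeP}
\vp\in\cA_m\,,\quad(D-\la)\vp\in\cP^s_m\quad\Longrightarrow\quad
\vp,\,D\vp\in\cP^s_m\,.
\end{equation}
It follows that the corrections made in Theorem~\ref{T.peeling} lie
in~$\cP$. Hence so do $x^{-2}(\Bga-\eta)$ and $x^{-2}f$.

Let $U:=x^{-2}\bD u$. By Theorem~\ref{T.model}(a),
$U\in\cP^{1/2}_{r-c}$. Apart from $D^2u$, the second derivatives
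in~\eqref{model} are components of $x\pd_y\bD u$. Dividing the equation
by $\Bg^{xx}$, we thus obtain
\[
x^{-2}\big(D^2-nD+(n-1)\Pi\big)u=x^{-2}f+x\,\Phi_1\,.
\]
By the proof of Proposition~\ref{P.model}, $\Phi_1$ is a smooth function
of $U$, $\pd_yU$ and finitely many elements of~$\cP$.

Suppose that $U\in\cP^s_m$ with $m\geq1$ and $s+m\leq r-c$. Then the
right-hand side is in $\cP^{s+1}_{m-1}$. Applying \eqref{odeP} twice,
we find that $x^{-2}u$ and $x^{-2}Du$ are in $\cP^{s+1}_{m-1}$. So is
$x\pd_y(x^{-2}u)$, by the assumption on~$U$. Thus
$U\in\cP^{s+1}_{m-1}$: each order of the expansion costs exactly one
derivative. By induction $U\in\cP$, and therefore $\Bg\in\cP$. Since
$r=p-n$, this gives $\Bg\in C^q\poly$ when $p\geq2q+r_n$, and
$\Bg\in C^\infty\poly$ when $p=\infty$. Undoing $\Psi$ preserves these
properties.

\section{Uniqueness}\label{S.unique}

The following result completes the proof of Theorem~\ref{T.main}. If
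$r_n$ is large, the solution $g$ constructed above itself has the
regularity required here, for every $q\geq1$.

\begin{theorem}\label{T.unique}
There is an integer $m_n$ with the following property. If $g'$ solves
\eqref{Einstein}, attains the same data as $g$ and satisfies
$x^2g'\in C^2_{m_n}$, then $g'$ is carried to $g$ by a diffeomorphism
between neighborhoods of $\{0\}\times\oM$ that fixes $\{t=0\}$ and
$\{x=0\}$ pointwise.
\end{theorem}

\begin{proof}
We pull $g'$ back by a sequence of such diffeomorphisms, without
changing its name. In this proof $r$ is a large constant depending only
on~$n$, and $m_n$ and $r_n$ are large compared with it. In the first two
steps we use the original coordinates, in which $\Bg|_{t=0}=\Bg_0$ and
$\Bg\in\eta+x\cA$.
\smallskip

\noindent\emph{The boundary values.} By \eqref{E}, $\Bg'^{xx}=1$ at
$x=0$. Let $\nu$ be the future unit normal of $\{t=0\}$ for $\Bg'$. Since
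$\Bg'^{xx}=|dx|^2_{x^2\tg}-(\nu x)^2$, the vector $\nu$ is tangent to the
boundary at the corner. There it is the unit normal for $\hg$, namely
$\pd_t$, so $\Bg'=\eta$ at the corner. The unit normal of the boundary
for $\Bg'$ is therefore $\pd_x+b^a(y)\pd_a$, with $b=0$ at $t=0$. After
pulling back by $\exp(\chi xb^a\pd_a)$ we have $\Bg'\in\eta+x\cA$, and
hence $\nu\in\pd_t+x\cA$.
\smallskip

\noindent\emph{The Taylor series at $t=0$.} By the classical uniqueness
theorem \cite[Chapter~14]{Ri}, there is a map $\psi$ with $\psi^*g'=g$,
defined near $\{0\}\times M$ in the interior, which fixes that slice and
preserves the time orientation. We must control its Taylor coefficients
as $x\to0$. In the collar write $\psi=(x\mathrm e^\omega,y+Y)$, so that
\begin{equation}\label{iso}
\mathrm e^{2\omega}\,\Bg_{\mu\la}
=(\Bg'\circ\psi)(\pd_\mu\psi,\pd_\la\psi)\,.
\end{equation}
Let a subscript $k$ denote $\pd_t^k|_{t=0}$. We claim that
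$\omega_k,Y_k\in x\cA$ for $k\leq r$. This is trivial for $k=0$. Assume
it up to order~$k$. We first show that
\begin{equation}\label{next}
\psi_{k+1}\in\cA\,,\qquad Y_{k+1}\in x\cA\,.
\end{equation}
If $k=0$, this holds because $\psi_1=\nu$. If $k\geq1$, apply $\pd_t^k$
to the $t\mu$ component of~\eqref{iso}. The term containing $\psi_{k+1}$
is $\Bg'(\psi_{k+1},\pd_i)$ if $\mu=i$, and $2\Bg'(\psi_{k+1},\nu)$ if
$\mu=t$. The other terms lie in $\cA$, so $\psi_{k+1}\in\cA$. If
$\mu\neq x$ they contain no $x$-derivative of $\psi$. Modulo $x\cA$ they
then take the values they have for $\psi=\mathrm{id}$ and
$\Bg=\Bg'=\eta$, so they cancel. This proves~\eqref{next}.

Now apply $\pd_t^{k+1}$ to the $AB$ components. By \eqref{next} and
$\Bg'_{xA}\in x\cA$, the same cancellation leaves
\[
\omega_{k+1}\,(2\Bg_{AB}-D\Bg'_{AB})\in x\cA\,.
\]
As $D\Bg'\in x\cA$, we get $\omega_{k+1}\in x\cA$, and the claim follows.

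The $xa$ components of \eqref{iso} now show that the Taylor coefficients
of $\hg_{ab}\,\pd_xY^b$ lie in $x\cA$. Hence $Y_k\in x^2\cA$. So
$\psi=\exp\zeta$ for a vector field whose Taylor coefficients lie in
$x^2\cA$. Replace $\zeta$ by its Taylor polynomial of degree $r$. Then
$\exp\zeta$ is $C^1$ up to the boundary and is a diffeomorphism near
$\{0\}\times\oM$. After pulling $g'$ back by it, $h:=\Bg'-\Bg$ is flat,
and $h\in x\cA$ by~\eqref{pull}. From now on we pull both metrics back
by $\Psi$, so that $\Bg\in\eta+x^2\cA$.
\smallskip

\noindent\emph{The expansion at $x=0$.} Suppose that $h\in x^s\cA$ is
flat, with $s\geq1$. Integrating
\[
2D(\zeta^x/x)=-h_{xx}\,,\qquad\hg_{ab}\,\pd_x\zeta^b=-h_{xa}
\]
from $x=0$ gives a flat field $\zeta\in x^{s+1}\cA$. By \eqref{pull},
after pulling $g'$ back by $\exp(\chi\zeta)$ we have $h\in x^s\cA$ and
$h_{x\mu}\in x^{s+1}\cA$. Both metrics are Einstein, so
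$\cI h\in x^{s+1}\cA$ by~\eqref{FG}. By Lemma~\ref{L.ode}(b), we can
replace $s$ by $\min\{s+1,n-\frac14\}$. After $n-1$ steps,
$h\in x^{n-1/4}\cA$.
\smallskip

\noindent\emph{The gauge.} We look for a map $\phi=\exp\xi$ whose
tension field, as a map from $g'$ to $e$, equals $\tau(g)\circ\phi$. In
the coordinates $(z,y)$, which we also use for the components of $\xi$
and $\tau$, the equation is
\begin{equation}\label{wavemap}
\square_{g'}\phi^\mu+\Gamma(e)^\mu_{ab}(\phi)\,g'(d\phi^a,d\phi^b)
=\tau(g)^\mu\circ\phi\,.
\end{equation}
Here $\phi^z=z+\xi^z$, while $\phi^a=y^a+\xi^a+O(|\xi|^2)$ is a smooth
function of $y$ and the~$\xi^b$. On functions,
$\square_{g'}=g'^{\mu\la}\nabla_\mu\nabla_\la+\tau(g')$. By \eqref{tau},
$\tau(g)$ and $\tau(g')$ lie in $-nD+x^2\cA$, and their difference is
flat and lies in $x^{n-1/4}\cA$. Each tangential index of $g'^{\mu\la}$
carries a factor of~$x$. Multiplying \eqref{wavemap} by
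$(\pd\phi/\pd\xi)^{-1}$, we therefore obtain a model system for $\xi$,
with $\Pi=0$ and $f=\tau(g)-\tau(g')$.

Theorem~\ref{T.model}(c),(a) gives a flat solution
$\xi\in x^{n-1/4}\cA$. Near $t=0$ the map $\phi$ is a diffeomorphism, and
its inverse has the same form. After pulling $g'$ back by $\phi^{-1}$, we
have $\tau(g')=\tau(g)$. The tensor $h=\Bg'-\Bg$ is still flat, and
\eqref{pull} with $s=n-\frac54$ gives $h\in x^{n-5/4}\cA$ and
$h_{xx}\in x^{n-1/4}\cA$.

Now take $\ga:=g$ as the reference metric in~\eqref{Q}. Then $Z=0$ for
$g'$, so $Q(g')=0$. By Proposition~\ref{P.model}, the tensor $u$ defined
by \eqref{u} solves a model system with $f=0$. It is flat and lies in
$x^{7/4}\cA$, so it vanishes by Theorem~\ref{T.model}(b). Hence $g'=g$.
\end{proof}

\appendix

\section{The compatibility conditions}\label{A.comp}

Here we check that the hypotheses of \cite{EK} imply
Definition~\ref{D.comp}, with $p$ lowered by a constant depending
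on~$n$. In \cite[Appendix~A]{EK}, the expansion \eqref{series} is
computed in DeTurck's gauge. It is compared with the formal solution
$\Bga_l$ at $x=0$ of the same gauge-fixed equation, truncated at
order~$l$. The latter equals $\eta$ at $x=0$ and has no logarithms below
order~$x^n$. Compatibility means there that the two expansions agree to
the given order. We need only the consequence that
\[
d_k:=\Bg_k-\pd_t^k\Bga_n|_{t=0}
\]
is $o(x^{n-1})$, together with its conormal derivatives of order at most
$p-k-c$. This gives \eqref{comp} in the wide sense.

The conditions are also stated in \cite{EK} as weighted $L^2$ bounds on
these differences. By Sobolev's inequality those bounds imply
$d_k\in x\cA_{p-k-c}$, which is enough. Indeed, the two expansions solve
the same equation up to $O(x^{n-1/4})$, and its indicial operator is
diagonal with no roots in $(0,n)$ \cite[Lemma~2.9]{GL}. If
$d_0,\dots,d_{k+2}$ are $O(x^s)$ with $s\geq1$, then
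Lemma~\ref{L.ode}(b) shows successively that $d_0,\dots,d_k$ are
$O(x^{s'})$, with $s'=\min\{s+1,n-\frac14\}$. We repeat this $n-1$ times.

In the strict case, $\Bg_k$ is obtained from the data by smooth
operations and a total of at most $k+c$ differentiations and divisions
by~$x$. It is therefore a finite sum of terms $a\,x^{-j}\log^lx$ with
$a\in C^{p-k+j-c}$. Since $\Bg_k$ is bounded, the negative powers cancel
when the coefficients $a$ are expanded in~$x$. So
$\Bg_k\in C^{p-k-c}\poly$, and $\Lambda$ is controlled by the $C^p$ norms
of $\hg$ and of the coefficients of the initial data (given $T_0$ and the
nondegeneracy of $x^2\tg$). If the two expansions agree to all orders,
the powers of $\log x$ in $\Bg_k$ are among those of the formal solution
at $x=0$, which do not depend on~$k$.

\section{An ODE lemma}\label{A.ode}

\begin{lemma}\label{L.ode}
Let $P$ be a polynomial with simple real roots, and suppose that
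$P(s)\neq0$. The following statements hold in the collar.
\begin{enumerate}
\item[(a)] $P(D)$ has a right inverse that is bounded on $x^s\cA_m$ for
every $m$ and preserves flatness.
\item[(b)] If $\vp\in x^{s_0}\cA_m$ and $P(D)\vp\in x^s\cA_m$, then
$\vp-\sum b_\la(y)x^\la\in x^s\cA_m$, where $b_\la\in C^m$ and the sum
runs over the roots $\la$ with $s_0\leq\la<s$.
\item[(c)] If $0<s<n$ and the roots lie in $\{0,n,2n\}$, the right
inverse preserves $\cC\cap x^s\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
A right inverse of $D-\la$ is
\[
\vp\longmapsto x^\la\int_{x_*}^x\si^{-\la-1}\vp(\si,y)\,d\si\,,
\]
with $x_*=0$ if $\la<s$ and $x_*=x_0$ if $\la>s$. It preserves the bound
$O(x^s)$ and commutes with $\pd_y$, and the derivatives $D$ are read off
from the equation. Composing these operators proves~(a). Two solutions
of the same equation differ by a sum $\sum b_\la(y)x^\la$ over the
roots. This gives (b), since the terms with $\la<\min\{s_0,s\}$ must
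vanish.

By Taylor's formula, and up to increasing $c$, the elements of $\cC$
vanishing at $x=0$ are the sums $\sum_{j=1}^{n-1}b_j(y)x^j+\vp$ in which
$b_j\in C^{r-c}$ and $\vp$ is $o(x^{n-1})$ with its conormal
derivatives. For $\la\in\{0,n,2n\}$ the integral above preserves this
form, which proves~(c).
\end{proof}

\end{document}
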